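\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The KPZ equation and random matrices: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorin and Sodin showed that a diagonal entry of a high power of a Wigner matrix has,
in the limit, the one--point law of the stochastic heat equation. We prove their
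theorem without the exact formulas for the KPZ equation and without the four moment
theorem.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{KPZ equation}
Throughout, $\beta\in\{1,2\}$, $J_2=\R$ and $J_1=(0,\infty)$. Denote by $Z_\beta$ the
solution of the stochastic heat equation driven by space-time white noise,
\[
 \partial_t Z=\tfrac12\partial_x^2Z+Z\dot W,\quad x\in J_\beta,\qquad Z(0,x)=\delta(x),
\]
subject for $\beta=1$ to $\partial_xZ+\frac12Z=0$ at $x=0$. Then $-\log Z_\beta$ solves
the KPZ equation \cite{KPZ} in the Cole--Hopf sense. Precisely, if
$P(t,x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, then $Z_\beta$ is obtained by Picard iteration from
\begin{equation}\label{eq:mild}
\begin{split}
 Z(t,x)={}&\frac2\beta P(t,x)+\frac{2-\beta}2\int_0^tP(t-s,x)Z(s,0)\,ds\\
 &+\int_0^t\!\int_{J_\beta}\bigl[P(t-s,x-y)+(2-\beta)P(t-s,x+y)\bigr]Z(s,y)\,W(ds,dy).
\end{split}
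\end{equation}
For $\beta=1$, iterating the middle term turns the Neumann heat kernel into the Robin
one. Thus $Z_1$ is the mild solution of \cite{BBCW,Par}, extended evenly in $x$.

\subsection{Random matrix edge}
We normalise the GOE ($\beta=1$) and the GUE ($\beta=2$) to have density proportional to
$\exp(-\frac\beta4\tr M^2)$, and write $X=M/(2\sqrt N)$ for any $N\times N$ matrix $M$.
Let $x_1>\dots>x_N$ be the eigenvalues of $X$ in the Gaussian case. Let
$\mu_1>\dots>\mu_N>0$ be the Laguerre ensemble, with density proportional to
\begin{equation}\label{eq:lag}
 \Delta(\mu)^\beta\prod_n e^{-\beta\mu_n/2},\qquad \Delta(\mu)=\prod_{k<n}|\mu_k-\mu_n|.
\end{equation}
We use two asymptotic facts about these classical ensembles. First, in the sense of
finite-dimensional distributions,
\begin{equation}\label{eq:edge}
 \bigl(2N^{2/3}(x_n-1)\bigr)_n\to(\lambda_n)_n,\qquad
 \bigl((16N)^{-1/3}(\mu_n-4N)\bigr)_n\to(\lambda_n)_n,
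\end{equation}
where $\lambda_1>\lambda_2>\cdots$ is the Airy$_\beta$ point process
\cite[Theorems 1.1 and 1.4]{RRV}. Second, for the GOE/GUE and each $\alpha>0$,
\begin{equation}\label{eq:trace}
 \sup_N\E\tr X^{2\lfloor\alpha N^{2/3}\rfloor}<\infty;
\end{equation}
see \cite[Lemmas 1 and 2]{Sosh}. By Fatou's lemma, $\E\sum_n e^{\alpha\lambda_n}<\infty$.

\subsection{Main results}
Let $\gamma_{an}$, $a,n\ge1$, be independent standard Gaussians, real for $\beta=1$ and
complex for $\beta=2$, with $\E|\gamma_{an}|^2=1$, and independent of $(\lambda_n)$. The
matrix
\[
 [\mathcal A_\beta(\alpha)]_{ab}=\sum_{n=1}^\infty\gamma_{an}\overline{\gamma_{bn}}\,
 e^{\alpha\lambda_n}
\]
is the integral of $e^{\alpha\lambda}$ against the decorated Airy process of Gorin and
Sodin \cite{GS}. The next three statements are theirs.

\begin{theorem}\label{thm:kpz}
For each $\alpha>0$,
$\;e^{\alpha^3/12}Z_\beta(2\alpha^3,0)\stackrel d=\frac2\beta[\mathcal A_\beta(\alpha)]_{11}$.
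\end{theorem}

In \cite{GS} this is read off from formulas for the Laplace transform of $Z_\beta(t,0)$,
to which it is equivalent. For $\beta=2$ the formula was found in
\cite{ACQ,CLDR,Dots,SS} and rewritten in \cite{BG1}; its proof in \cite{ACQ} is an
asymptotic analysis of the Tracy--Widom solution of ASEP. For $\beta=1$ it rests on
half-space Macdonald measures and Fredholm Pfaffians \cite{BBCW}, together with the
scaling limit of open ASEP \cite{Par}. We use none of these results, so our argument
also reproves both formulas.

\begin{theorem}\label{thm:edge}
Let $M=M_N$ be Hermitian, with independent entries on and above the diagonal. Assume that
the moments $\E M_{ij}^k\overline{M_{ij}}{}^{\,l}$, $k+l\le4$, are those of the GOE/GUE,
and that $\sup_{N,i,j}\E|M_{ij}|^7<\infty$. Then, with $m=\lfloor\alpha N^{2/3}\rfloor$,
\[
 \frac N2\bigl[X^{2m}+X^{2m+1}\bigr]_{ab}\longrightarrow[\mathcal A_\beta(\alpha)]_{ab}
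\]
in distribution, jointly for finitely many $a$, $b$ and $\alpha>0$.
\end{theorem}

The proof in \cite{GS} invokes the four moment theorem for eigenvectors \cite{TV}, and
accordingly has the large constant $C_0$ of \cite{TV} in place of $7$. We compare the
matrix entries themselves, so that individual eigenvectors and eigenvalue gaps of $M$
play no role. The two theorems together give the result quoted in the abstract.

\begin{corollary}
For $M$ and $m$ as in Theorem \ref{thm:edge}, $\frac N\beta[X^{2m}+X^{2m+1}]_{11}$
converges in distribution to $e^{\alpha^3/12}Z_\beta(2\alpha^3,0)$.
\end{corollary}

Theorem \ref{thm:kpz} comes from computing one random variable in two ways. Fix a small
$\eps>0$. Let $\zeta_{ij}$, $i,j\ge1$, be rotation invariant random points of the unit
disc, and $c_{ij}=(1-|\zeta_{ij}|^2)^{-1/2}$. For $\beta=2$ these points are independent.
For $\beta=1$ they are independent subject to $\zeta_{ij}=\zeta_{ji}$, and in this case
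we call the diagonal $i=j$ the \emph{wall}. The variable $\log c_{ij}^2$ is exponential,
with mean $2\eps$ on the wall and $\eps$ elsewhere. Take independent standard complex
Gaussians $g_1,g_2,\dots$, independent of $\zeta$, and run the recursion
\begin{equation}\label{eq:net}
 \begin{pmatrix}v_{ij}\\ w_{ij}\end{pmatrix}
 =c_{ij}\begin{pmatrix}1&\zeta_{ij}\\ \overline{\zeta_{ij}}&1\end{pmatrix}
 \begin{pmatrix}v_{i,j-1}\\ w_{i-1,j}\end{pmatrix},
 \qquad v_{i0}=g_i,\quad w_{0j}=(2-\beta)\overline{g_j}.
\end{equation}
Each step preserves $|v|^2-|w|^2$. Hence there is a height function $Y$ on
$\mathbb Z_{\ge0}^2$ with
\[
 Y_{00}=0,\qquad Y_{ij}-Y_{i-1,j}=|v_{ij}|^2,\qquad Y_{ij}-Y_{i,j-1}=|w_{ij}|^2 .
\]
A change of variables gives the law of $Y_{NN}$.

\begin{proposition}\label{prop:lag}
Let $\mu$ have density \eqref{eq:lag} and be independent of $g$, and put
$\sigma_n=(1-e^{-\eps\mu_n})^{1/2}$. Then
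\[
 Y_{NN}-Y_{0N}\stackrel d=\sum_{n=1}^N e^{\eps\mu_n}
 \bigl|g_n+(2-\beta)\sigma_n\overline{g_n}\bigr|^2 .
\]
\end{proposition}

At the same time, $Y$ obeys a discrete form of \eqref{eq:mild}. For $u=(i,j)$ set
\[
 |u|=i+j,\quad z_u=(t_u,x_u)=\bigl(16\eps^3|u|,\,4\eps^2(i-j)\bigr),\quad
 \rho=\frac{1+\eps}{1-\eps},\quad h_u=\rho^{-|u|}Y_u .
\]

\begin{proposition}\label{prop:she}
If $\eps\to0$ and $z_u\to(t,x)$ with $t>0$, then $h_u$ is bounded in $L^4$ and converges
in distribution to $Z_\beta(t,x)$.
\end{proposition}

\begin{remark}
Several ideas are borrowed. The $\zeta_{ij}$ are Schur parameters of a contractive
matrix, see \cite{Con}. Proposition \ref{prop:lag} is akin to the identities that match
vertex models and ASEP with determinantal and Pfaffian processes \cite{Bor,BO,BBCW}. The
equation for $h$ is an analogue of the four point relation for the stochastic six-vertex
model \cite{BG2}, and its limit is identified by the martingale method of \cite{BeG}. The
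Gaussian case of Theorem \ref{thm:edge} follows \cite{GS}. The general case is a Green
function comparison in the style of \cite{Cha,EYY,KY}, and Lemma \ref{lem:res} is a crude
form of the local semicircle law, proved with the halving argument of \cite{BKY}.
\end{remark}

\section{Proofs}

We write $\|\cdot\|_r$ for the $L^r$ norm of a random variable. Martingale differences
$d_k$ satisfy the Burkholder--Rosenthal inequality \cite{Bur}: for $r\ge2$,
\begin{equation}\label{eq:BR}
 \Bigl\|\sum d_k\Bigr\|_r^2\le C_r\Bigl\|\sum\E_{k-1}|d_k|^2\Bigr\|_{r/2}
 +C_r\Bigl(\sum\E|d_k|^r\Bigr)^{2/r}\le 2C_r\sum\|d_k\|_r^2 .
\end{equation}

\subsection{The Laguerre ensemble}
We need two classical integration formulas. Write a complex matrix as $S=U\sigma V$
($\beta=2$), and a complex symmetric one as $S=U\sigma U^{\mathsf T}$ ($\beta=1$), with
$U,V$ unitary and $\sigma\ge0$ diagonal. Lebesgue measure then becomes a multiple of
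$\Delta(\sigma^2)^\beta\prod d(\sigma_n^2)$ times Haar measure on the unitary factors
\cite{Hua}.

Next, let $R=U\operatorname{diag}(y)U^*$ with $U$ Haar unitary and distinct $y_n>0$. The
eigenvalues of the proper top-left corners of $R$ are uniformly distributed on the
polytope of interlacing arrays with top row $y$, whose volume is
$\mathrm{const}\cdot\Delta(y)$ \cite{Bar}. Denote by $\det_kR$ the top-left $k\times k$
minor, and let $\Pi(R)=\prod_{k<N}\det_kR$. Taking logarithms of all the entries of an
array preserves interlacing and has Jacobian $1/\Pi(R)$. Therefore
\begin{equation}\label{eq:GN}
 \E\,\Pi(R)^{-1}=\Delta(\log y)/\Delta(y).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:lag}]
Consider \eqref{eq:net} for $i,j\le N$ with arbitrary inputs $v=(v_{i0})$ and
$w=(w_{0j})$. The outputs are $(v_{iN})=Av+Bw$ and $(w_{Nj})=A'w+B'v$, where $A$ and $A'$
are lower triangular, $A_{ii}=\prod_jc_{ij}$ and $A'_{jj}=\prod_ic_{ij}$. Since
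$|v|^2-|w|^2$ is preserved,
\[
 AA^*-BB^*=A'A'^*-B'B'^*=I,\qquad AB'^*=BA'^* .
\]
Put $S=A^{-1}B$, $R=I-SS^*$ and $R'=I-S^*S$. Then $S^*=A'^{-1}B'$, $R=A^{-1}(A^{-1})^*$
and $R'=A'^{-1}(A'^{-1})^*$. In particular $\|S\|<1$, and
\begin{equation}\label{eq:minors}
 \det\nolimits_kR=\prod_{i\le k}\prod_{j\le N}c_{ij}^{-2},\qquad
 \det\nolimits_kR'=\prod_{i\le N}\prod_{j\le k}c_{ij}^{-2}.
\end{equation}
For $\beta=1$ the recursion is invariant under
$(v_{ij},w_{ij})\mapsto(\overline{w_{ji}},\overline{v_{ji}})$. Hence $A'=\overline A$ and
$B'=\overline B$, so $S$ is symmetric; for the same reason $Y_{ij}=Y_{ji}$.

To compute $S$, note that $v=-Sw$ is the input for which all $v_{iN}$ vanish, and rewrite
the recursion as
\[
 v_{i,j-1}=c_{ij}^{-1}v_{ij}-\zeta_{ij}w_{i-1,j},\qquad
 w_{ij}=\overline{\zeta_{ij}}\,v_{ij}+c_{ij}^{-1}w_{i-1,j}.
\]
This expresses $-S_{ij}$ as a sum over the right-down lattice paths from $(0,j)$ to
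$(i,0)$. Only one of them visits $(i,j)$, so
\[
 S_{ij}=r_{ij}\zeta_{ij}+\bigl(\text{a function of }\zeta_u,\ |u|<i+j\bigr),\qquad
 r_{ij}=\prod_{l<i}c_{lj}^{-1}\prod_{l<j}c_{il}^{-1}.
\]
The map $\zeta\mapsto S$ is thus triangular, injective and open. As a map into the
convex set $\{\|S\|<1\}$ (of symmetric matrices, if $\beta=1$) it is proper, because
$\det R=\prod_{i,j}(1-|\zeta_{ij}|^2)$. Hence it is onto. By \eqref{eq:minors}, its
Jacobian is
\[
 \prod_{i,j}r_{ij}^2=\Pi(R)\Pi(R')\quad(\beta=2),\qquad
 \prod_{i\le j}r_{ij}^2=\Pi(R)\prod_{i<j}c_{ij}^{-2}\quad(\beta=1).
\]
The density of $\zeta_{ij}$ is proportional to $c_{ij}^{2-1/\eps}$ on the wall and to
$c_{ij}^{2-2/\eps}$ elsewhere. So the density of $S$ is proportional to
\[
 \frac{(\det R)^{1/\eps-1}}{\Pi(R)\Pi(R')}\quad(\beta=2),\qquad
 \frac{(\det R)^{1/(2\eps)-1}}{\Pi(R)}\quad(\beta=1).
\]
Integrate out the unitary factors by \eqref{eq:GN}. The eigenvalues $y_n=1-\sigma_n^2$ of
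$R$ have density proportional to $\Delta(\log y)^\beta\prod y_n^{\beta/(2\eps)-1}$, which
is \eqref{eq:lag} in the variables $y_n=e^{-\eps\mu_n}$. Finally,
\[
 Y_{NN}-Y_{0N}=|A(v+Sw)|^2=\bigl|R^{-1/2}\bigl(g+(2-\beta)S\overline g\bigr)\bigr|^2 ,
\]
and it remains to replace $g$ by $Ug$, which has the same law given $S$.
\end{proof}

\subsection{The discrete equation}
Fix $T>0$. We consider only points with $t_u\le T$, and constants may depend on $T$. Put
$q=1/(1+\eps)$, $p=1-q$ and $\kappa=1/(1-\eps)$, so that $\rho=\kappa/q=2\kappa-1$. Extend
$h$ by zero outside the quadrant, and define
\begin{equation}\label{eq:xi}
 \xi_{ij}=h_{ij}-qh_{i-1,j}-qh_{i,j-1}+(q-p)h_{i-1,j-1}.
\end{equation}
On the axes, $\xi_{00}=0$ and
\begin{equation}\label{eq:axis}
\begin{gathered}
 \xi_{i0}=\rho^{-i}\bigl(|g_i|^2-(\kappa-1)Y_{i-1,0}\bigr),\qquad
 \xi_{0i}=(2-\beta)\xi_{i0},\\
 \|\xi_{i0}\|_4\le C(1+\eps i)e^{-2\eps i}.
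\end{gathered}
\end{equation}
At an interior point $u=(i,j)$ let $a_u=\rho^{-|u|}|v_{i,j-1}|^2$ and
$b_u=\rho^{-|u|}|w_{i-1,j}|^2$. Expanding $|v_{ij}|^2$ by \eqref{eq:net} gives
\[
 \xi_u=(c_u^2-\kappa)(a_u+b_u)
 +2\rho^{-|u|}c_u^2\Re\bigl(\zeta_uw_{i-1,j}\overline{v_{i,j-1}}\bigr).
\]
Let $\E_u$ be the expectation given $g$ and all $\zeta_{u'}$ with $|u'|<|u|$. Off the wall
$\E c_u^{2r}=(1-r\eps)^{-1}$; on the wall $\eps$ is doubled and $a_u=b_u$. Therefore
$\|\xi_u\|_4\le C\sqrt\eps\,\|a_u+b_u\|_4$, and
\begin{equation}\label{eq:cond}
\begin{aligned}
 &\E_u\xi_u=0,\quad \E_u\xi_u^2=2\eps a_ub_u+O(\eps^2)(a_u+b_u)^2&&\text{off the wall},\\
 &\E_u\xi_u=(2\eps+O(\eps^2))\,a_u&&\text{on the wall}.
\end{aligned}
\end{equation}
Ordered by $|u|$, the $\xi_u-\E_u\xi_u$ are martingale differences (for $\beta=1$ we merge
the equal terms at $(i,j)$ and $(j,i)$). So for deterministic $f$, \eqref{eq:BR} yields
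\begin{equation}\label{eq:sum}
 \Bigl\|\sum_{\rm interior}f_u\xi_u\Bigr\|_4\le
 C\Bigl(\eps\sum_{\rm interior} f_u^2\|a_u+b_u\|_4^2\Bigr)^{1/2}
 +C\eps\sum_{\rm wall}|f_u|\,\|a_u\|_4 .
\end{equation}

The operator in \eqref{eq:xi} has symbol $(1-qx)(1-qy)-p^2xy$. Expanding its inverse in
powers of $p^2xy$, we get
\begin{equation}\label{eq:duh}
 h_u=\sum_{u'}K_{u-u'}\,\xi_{u'},\qquad
 K_{ij}=\sum_n\binom in\binom jn p^{2n}q^{i+j-2n},
\end{equation}
with $K=0$ outside the quadrant. Thus $K_{ij}$ is the probability that two independent
binomial variables coincide, and for every real $s$
\[
 K_{ij}=\frac1{2\pi}\int_{-\pi}^\pi(q+pe^{s+\ii\theta})^i(q+pe^{-s-\ii\theta})^j\,d\theta .
\]
For $|s|\le1$ we have $|q+pe^{s+\ii\theta}|\le\exp(ps+ps^2-c\eps\theta^2)$. The choice
$s=(j-i)/(2|u|)$ gives
\begin{equation}\label{eq:omega}
 K_u\le C\omega_u,\qquad
 \omega_u=(1+\eps|u|)^{-1/2}\exp\Bigl(-\frac{\eps(i-j)^2}{5|u|}\Bigr),\qquad\omega_0=1 .
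\end{equation}
For $s=0$ and $\theta=4\eps r$ with $r$ bounded, the integrand is
$\exp(\ii qx_ur-t_ur^2/2+o(1))$. By dominated convergence, for each $\delta>0$,
\begin{equation}\label{eq:llt}
 K_u/(4\eps)-P(z_u)\to0\quad\text{uniformly in }\delta\le t_u\le T .
\end{equation}

Let $0\le u'\le u$ coordinatewise, $l=|u'|$, $k=|u|$, and
$\tau_l=(1+\eps l)^{-1/2}+(1+\eps(k-l))^{-1/2}$. Then
\begin{equation}\label{eq:conv}
 \omega_{u'}\le Ce^{\eps(k-l)/2}\omega_u,\qquad
 \omega_{u'}\omega_{u-u'}\le\tau_l\,\omega_u,\qquad
 \eps\sum_{|u'|=l}\omega_{u'}^2\omega_{u-u'}^2\le C\tau_l\,\omega_u^2 .
\end{equation}
The first two bounds hold because $(i-j)^2/|u|$ is subadditive and at most $|u|$. For the
third, complete the square: what remains is $\tau_l^2\omega_u^2$ times a Gaussian sum of
size $O(1+\sqrt{\min(l,k-l)/\eps})=O(1/(\eps\tau_l))$.

\begin{lemma}\label{lem:mom}
For small $\eps$, the norms $\eps\|h_u\|_4$, $\|a_u\|_4$ and $\|b_u\|_4$ are at most
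$C\omega_u$.
\end{lemma}

\begin{proof}
Let $\hat\omega_u=e^{\Lambda t_u}\omega_u$ and
$Q=1+\max_u\eps\|h_u\|_4/\hat\omega_u<\infty$. The constants below do not depend on
$\Lambda>0$.

We first bound $a$ in terms of $h$. Write $v_{il}=(\E c_{il})v_{i,l-1}+d_l$. The $d_l$ are
martingale differences, and the square of the conditional $L^8$ norm of $d_l$ is at most
\[
 C\bigl(\eps^2|v_{i,l-1}|^2+\eps|w_{i-1,l}|^2\bigr)\le Cy_l,\qquad
 y_l=\eps^2Y_{il}+\eps(Y_{i-1,l}-Y_{i-1,l-1}).
\]
Also $(\E c_{il})^2\le\kappa$, except at the one point on the wall. Apply \eqref{eq:BR}
with $r=8$, bound a sum of fourth powers by the fourth power of the sum, and sum by parts:
\[
 \|v_{i,j-1}\|_8^2\le C\kappa^j+C\Bigl\|\sum_{l<j}\kappa^{j-l}y_l\Bigr\|_4
 \le C\kappa^j+C\eps\|Y_{i,j-1}\|_4+C\eps^2\sum_{l<j}\kappa^{j-l}\|Y_{il}\|_4 .
\]
Multiply by $\rho^{-|u|}$. Since $\kappa/\rho=q\le e^{-3\eps/4}$, the first bound in
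\eqref{eq:conv} gives $\|a_u\|_4\le CQ\hat\omega_u$. The same argument along a row gives
$\|b_u\|_4\le CQ\hat\omega_u$.

Now use \eqref{eq:duh}. By \eqref{eq:axis}, \eqref{eq:omega} and \eqref{eq:conv}, the axes
contribute at most $C\omega_u$ to $\eps\|h_u\|_4$. By \eqref{eq:sum} and \eqref{eq:conv},
the interior contributes at most $C(\Theta^{1/2}+\Theta)Q\hat\omega_u$, where, by
rearrangement,
\[
 \Theta=\sup_k\eps^2\sum_{l\le k}\tau_le^{-16\Lambda\eps^3(k-l)}
 \le2\eps^2\sum_{l\ge0}\frac{e^{-16\Lambda\eps^3l}}{\sqrt{1+\eps l}}
 \le C(\eps^2+\Lambda^{-1/2}).
\]
For large $\Lambda$ and small $\eps$ we obtain $Q\le C+Q/2$.
\end{proof}

Since $\eps\sum_{|u|=l}\omega_u^2\le C(1+\eps l)^{-1/2}$, the lemma and \eqref{eq:sum} show
that, for sums over interior points,
\begin{equation}\label{eq:incr}
 \Bigl\|\eps\sum_{s<t_u\le t}f_u\xi_u\Bigr\|_4\le
 C\sup|f|\,\bigl(\sqrt t-\sqrt s+\eps\bigr)^{1/2}.
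\end{equation}
The next lemma allows us to replace $a$ and $b$ by $2\eps h$ in \eqref{eq:cond}.

\begin{lemma}\label{lem:avg}
For $f\in C_c^\infty((0,T)\times\R)$, both
\[
 \eps^3\sum_uf(z_u)(a_ub_u-4\eps^2h_u^2)\qquad\text{and}\qquad
 \eps^2\sum_{\rm wall}f(z_u)(a_u-2\eps h_u)
\]
are $O(\sqrt\eps)$ in $L^2$.
\end{lemma}

\begin{proof}
The sums have $O(\eps^{-5})$ and $O(\eps^{-3})$ terms. On the support of $f$ we have
$h=O(1)$, $a,b=O(\eps)$ and $\xi=O(\eps^{3/2})$ in $L^4$. At $u=(i,j)$ write
$F_-=F_{i-1,j-1}$,
\[
 \nabla F=F_{i,j-1}+F_{i-1,j}-2F_-,\qquad \Box F=F_{ij}-F_{i,j-1}-F_{i-1,j}+F_-,
\]
and let $\tilde a=h_{i,j-1}-h_-$, $\tilde b=h_{i-1,j}-h_-$. By the definitions,
\[
 a=\tilde a+2\eps h_-+O(\eps^2),\qquad b=\tilde b+2\eps h_-+O(\eps^2),\qquad
 \Box h=\xi-p(\tilde a+\tilde b).
\]
In $L^2$ we therefore have $\Box(h^2)=2\tilde a\tilde b+2h_-\Box h+O(\eps^{5/2})$ and
$\nabla(h^2)=2h_-(\tilde a+\tilde b)+O(\eps^2)$, whence
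\[
 2(ab-4\eps^2h^2)=(\Box+3\eps\nabla)(h^2)-2h_-\xi+O(\eps^{5/2}).
\]
Summation by parts moves $\Box+3\eps\nabla$ onto $f(z_u)$, where it gives $O(\eps^3)$. Off
the wall the terms $h_-\xi$ are martingale differences and contribute $O(\eps^2)$; on the
wall they contribute $O(\eps^{3/2})$. This proves the first claim. On the wall
$\tilde a=\tilde b$, so $a-2\eps h=\frac12(h-h_-)+O(\eps^{3/2})$, and summation by parts
proves the second.
\end{proof}

\subsection{The KPZ limit}

\begin{proof}[Proof of Proposition \ref{prop:she}]
The $L^4$ bound is in Lemma \ref{lem:mom}. Let $z_u\to z=(t,x)$ with $0<t<T$. Put
$\phi_n=\chi_nP(z-\cdot)$, where the $\chi_n\in C_c^\infty((0,t)\times\R)$ take values in
$[0,1]$ and equal $1$ on compact sets that exhaust the strip. We claim that
\begin{equation}\label{eq:approx}
 \lim_{n\to\infty}\limsup_{\eps\to0}
 \Bigl\|h_u-\frac2\beta P(z)-4\eps\sum_{u'}\phi_n(z_{u'})\xi_{u'}\Bigr\|_2=0 .
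\end{equation}
Indeed, by the law of large numbers,
\[
 4\eps\sum_{i\ge1}\xi_{i0}=4\eps p\sum_{i\ge1}\rho^{-i}Y_{i0}\to4\int_0^\infty re^{-2r}dr=1
 \quad\text{in }L^2 .
\]
So by \eqref{eq:llt} the axes contribute $\frac2\beta P(z)+o(1)$ to \eqref{eq:duh}; here
\eqref{eq:axis} and $K_{u-u'}\le C\eps e^{\eps|u'|/2}$ provide domination. In the interior,
the coefficient of $\xi_{u'}$ in \eqref{eq:approx} is $K_{u-u'}-4\eps\phi_n(z_{u'})$. The
times in $[\delta,t-\delta]$ contribute nothing in the limit, by \eqref{eq:llt} and
\eqref{eq:incr}. For small $\eps$ the coefficient is at most $K_{u-u'}$ in absolute value,
so the other times contribute $O(\delta^{1/4})$ by \eqref{eq:sum} and \eqref{eq:conv}. This
proves \eqref{eq:approx}.

Let $h^\eps(t,x)=h_u$, where $z_u$ is nearest to $(t,x)$ subject to $t_u\le t$. The
approximation in \eqref{eq:approx} depends on $z$ but not on $u$. Hence
$\|h_u-h_{u'}\|_2\to0$ whenever $z_u$ and $z_{u'}$ tend to the same $z$. That is, $h^\eps$
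is asymptotically $L^2$-equicontinuous on compact subsets of $(0,T)\times\R$.

For $f\in C_c^\infty((0,T)\times\R)$ define the martingale
\[
 \mm_t^\eps(f)=4\eps\sum_{t_u\le t,\ x_u\in J_\beta}f(z_u)\xi_u .
\]
Each point $z_u$ occupies area $128\eps^5$, and the points on the wall are $32\eps^3$
apart. Thus \eqref{eq:cond} and Lemma \ref{lem:avg} give, with errors measured in $L^1$,
\begin{gather}
 \langle\mm^\eps(f)\rangle_t=\int_0^t\!\int_{J_\beta}(fh^\eps)^2\,dy\,ds+o(1),
 \label{eq:bracket}\\
 4\eps\sum_{\rm wall}f(z_u)\xi_u=\frac{2-\beta}2\int f(s,0)h^\eps(s,0)\,ds+o(1).
 \label{eq:drift}
\end{gather}
(In \eqref{eq:bracket} we first smooth the indicator of $(0,t]\times J_\beta$, which costs
little since $\|ab\|_1=O(\eps^2)$. In \eqref{eq:drift} the martingale part is $O(\eps)$.)

By equicontinuity, \eqref{eq:incr} and a diagonal argument, every sequence $\eps\to0$ has a
subsequence along which the finite-dimensional distributions of
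$(h^\eps(z),\mm_t^\eps(f))$ converge, say to those of $(h(z),\mm_t(f))$. The integrals in
\eqref{eq:bracket} and \eqref{eq:drift} converge jointly with them, since they are
approximated by fixed Riemann sums. The field $h$ is $L^2$-continuous, so it has a
predictable version in the filtration of $(h,\mm)$, and by Lemma \ref{lem:mom}
\[
 \|h(t,x)\|_2\le C\,\Omega(t,x),\qquad\Omega(t,x)=t^{-1/2}e^{-x^2/5t}.
\]
By \eqref{eq:incr} and Kolmogorov's criterion, $\mm_t(f)$ has a continuous version. The
$L^4$ bounds give uniform integrability, so $\mm_t(f)$ is a martingale with bracket
$\int_0^t\int_{J_\beta}(fh)^2$. In other words, $\mm$ is a continuous orthogonal martingale
measure with intensity $h^2$. As in \cite{KS}, take an independent white noise $W'$ and set
$dW=\mathbf 1_{h\ne0}h^{-1}d\mm+\mathbf 1_{h=0}dW'$. By L\'evy's theorem $W$ is a white
noise, and $d\mm=h\,dW$.

Now pass to the limit in \eqref{eq:approx}, using \eqref{eq:drift} and, for $\beta=1$, the
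symmetry of $\xi$. We find that $h$ solves \eqref{eq:mild}. Since $P\le\Omega$, the
continuous forms of \eqref{eq:conv} and of the bound on $\Theta$ show that the right-hand
side of \eqref{eq:mild} is a contraction for the norm
$\sup e^{-\Lambda t}\|Z(t,x)\|_2/\Omega(t,x)$ when $\Lambda$ is large. Hence $h=Z_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kpz}]
Take $\eps=\alpha(16N)^{-1/3}$. Then $z_{(N,N)}=(2\alpha^3,0)$ and
$\rho^{2N}=\exp(4N\eps+\alpha^3/12+o(1))$, while $\E Y_{0N}\le N$ is negligible. By
Propositions \ref{prop:lag} and \ref{prop:she}, the sum
\begin{equation}\label{eq:final}
 \sum_{n=1}^Ne^{\eps(\mu_n-4N)}\bigl|g_n+(2-\beta)\sigma_n\overline{g_n}\bigr|^2
\end{equation}
has bounded mean and converges in distribution to $e^{\alpha^3/12}Z_\beta(2\alpha^3,0)$.

On the other hand, by \eqref{eq:edge} its first $k$ terms converge jointly to
$\frac2\beta|\gamma_{1n}|^2e^{\alpha\lambda_n}$, $n\le k$. Given $\mu$, each weight
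$|\cdot|^2$ has mean in $[1,2]$, so the sum of the other terms has conditional mean at most
\[
 2e^{\eps(\mu_k-4N)/2}\sum_{n=1}^Ne^{\eps(\mu_n-4N)/2}.
\]
The sum here is tight, because \eqref{eq:final} with $\alpha/2$ in place of $\alpha$ has
bounded mean. The factor in front converges to $2e^{\alpha\lambda_k/2}$, which tends to $0$
as $k\to\infty$. So \eqref{eq:final} also converges to
$\frac2\beta[\mathcal A_\beta(\alpha)]_{11}$.
\end{proof}

\subsection{Wigner matrices}

\begin{lemma}\label{lem:res}
Let $X$ be Hermitian, with independent entries on and above the diagonal, such that
\[
 |X_{ij}|\le N^{-1/6},\qquad|\E X_{ij}|\le N^{-2},\qquad
 \sum_j\Bigl|\E|X_{ij}|^2-\frac1{4N}\Bigr|\le\frac1N .
\]
Let $G=(X-z)^{-1}$, where $|\Re z|\le2$ and $cN^{-2/3}\le|\Im z|\le1$. Then for every $r$,
$\|G_{ii}\|_r\le C$ and $\|G_{ij}\|_r\le CN^{-1/6}$ for $i\ne j$, with $C=C(c,r)$.
\end{lemma}

\begin{proof}
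We may assume $\eta=\Im z>0$ and $r\geq2$. Let $G^i$ be the resolvent of $X$ with row and
column $i$ deleted, and let $\Gamma$ be the largest absolute value of an entry of
$G,G^1,\dots,G^N$. For $k,l\ne i$, the Schur complement formulas read
\begin{equation}\label{eq:schur}
 \frac1{G_{ii}}=X_{ii}-z-\sum_{k,l}X_{ik}G^i_{kl}X_{li},\quad
 \frac{G_{il}}{G_{ii}}=-\sum_kX_{ik}G^i_{kl},\quad
 G^i_{kl}=G_{kl}-G_{ki}\frac{G_{il}}{G_{ii}} .
\end{equation}
Every resolvent satisfies $\sum_k|G_{kl}|^2=\sum_k|G_{lk}|^2=\Im G_{ll}/\eta$. In
particular $|\partial_\eta G_{kl}|\le\Gamma/\eta$, and likewise for $G^i$, so halving
$\eta$ at most doubles $\Gamma$.

Condition on $G^i$, and suppose that its entries are bounded by $22$. Let $\ell_k$ be
functions of $(X_{il})_{l<k}$ with $\|\ell_k\|_r\le C$ and $\sum_k\|\ell_k\|_r^2\le CN^{2/3}$.
Since $\E|X_{ik}|^r\le CN^{-2/3-r/6}$, \eqref{eq:BR} gives
$\|\sum_kX_{ik}\ell_k\|_r\le CN^{-1/6}$; the means contribute only $O(1/N)$. This applies
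when $(\ell_k)$ is part of a row or column of $G^i$, or its conjugate. It then applies to
$\ell_k=\sum_{l<k}G^i_{kl}X_{li}$, and in the reverse order to the sums over $l>k$. The
terms $k=l$ are estimated by \eqref{eq:BR} directly. Thus
\begin{equation}\label{eq:conc}
 \Bigl\|\sum_kX_{ik}G^i_{kl}\Bigr\|_r+
 \Bigl\|\sum_{k,l}X_{ik}G^i_{kl}X_{li}-\frac{\tr G^i}{4N}\Bigr\|_r\le CN^{-1/6}.
\end{equation}

As $r$ is arbitrary, all these quantities are $o(1)$ on the event $\Gamma\le22$, apart from
a set whose probability decays faster than any power of $N$. Then \eqref{eq:schur} gives
$G_{il}=o(1)$ for $l\ne i$, $G^i_{kl}=G_{kl}+o(1)$, and $yG_{ii}=-1+o(1)$, where
$y=z+\tr G/(4N)$. Averaging over $i$, we get $4y(y-z)=-1+o(1)$. Since $|z|\le\sqrt5$, this
forces $|y|\ge1/10$, and so $\Gamma\le11$.

For $\eta\ge1/2$ the bound $\Gamma\le11$ is trivial. After $O(\log N)$ halvings we obtain it
at the given $z$, with an exceptional probability of the same kind. On the exceptional
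event use $\Gamma\le1/\eta$. The lemma now follows from \eqref{eq:schur} and
\eqref{eq:conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
\emph{The Gaussian case.} The eigenvector matrix $U$ is Haar distributed and independent of
the spectrum, and
\[
 \frac N2[X^{2m}+X^{2m+1}]_{ab}=\sum_nNU_{an}\overline{U_{bn}}\;x_n^{2m}\,\frac{1+x_n}2 .
\]
Realising $U$ by Gram--Schmidt orthogonalisation of Gaussian vectors, we see that the
$\sqrt NU_{an}$ converge jointly to the $\gamma_{an}$. So by \eqref{eq:edge} the first $k$
terms converge to those of $\mathcal A_\beta(\alpha)$. Put
$m'=\lfloor\alpha N^{2/3}/2\rfloor$. Since $\E|NU_{an}U_{bn}|\le1$, the conditional $L^1$
norm of the remainder, given the spectrum, is at most
\[
 \tr X^{2m'}\cdot\max_{n>k}x_n^{2(m-m')}|1+x_n| .
\]
The trace is tight by \eqref{eq:trace}, whence $\|X\|\le1+O(1/m)$ in probability. So the
maximum over negative $x_n$ is $O(1/m)$ in probability. The maximum over positive $x_n$ is
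at most the value at $x_k$, which converges to $2e^{\alpha\lambda_k/2}$. Let $k\to\infty$.

\smallskip
\emph{A cutoff.} Fix finitely many values of $\alpha$ and an integer $L$. For $\delta\ge0$
let
\[
 f_{\delta,l}(x)=\frac{x^{2m+l}}{(1+\delta x^{2m})^2},\qquad
 \psi_\delta(x)=\frac{x^{2m}}{1+\delta x^{2m}},\qquad\text{so that }
 \psi_\delta'=2mf_{\delta,-1}.
\]
Let $V_\delta$ be the vector of all $\tr\psi_\delta(X)$ and $N[f_{\delta,l}(X)]_{ab}$, with
$l=0,1$ and $a,b\le L$. From now on $\delta=1/\log N$.

If either $V_0$ or $V_\delta$ is tight, then $V_0-V_\delta\to0$ in probability. Indeed, the
trace coordinate shows that $\|X\|^{2m}$ is tight, so $1+\delta x^{2m}=1+o(1)$ uniformly on
the spectrum. The traces then differ by $o(1)$, and by the Cauchy--Schwarz inequality the
other coordinates differ by at most $o(1)\max_{a\le L}N[f_{\delta,0}(X)]_{aa}$.

For the GOE/GUE, $V_0$ is tight by \eqref{eq:trace}, since
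$\E N[X^{2m}]_{aa}=\E\tr X^{2m}$. It therefore suffices to show that $\E\Phi(V_\delta)$
changes by $o(1)$ when $M$ is replaced by the GOE/GUE, for every bounded $\Phi$ with five
bounded derivatives.

\smallskip
\emph{The comparison.} In both matrices replace $M_{ij}$ by
$M_{ij}\mathbf 1_{|M_{ij}|\le N^{1/3}}$. By the seventh moment bound, this alters the matrix
with probability $O(N^{-1/3})$, and it changes the moments of $X_{ij}$ of order at most $4$
by $O(N^{-5/2})$. Now exchange the entries one at a time. For large $N$, Lemma \ref{lem:res}
applies to every intermediate matrix, even after one entry is multiplied by a number in
$[0,1]$.

Let $\eta=cN^{-2/3}$, with $c$ so small that $\eta\le1/(4m)$ for all our $m$. In the strip
$|\Im z|\le\eta$ we have $\Re z^{2m}\ge0$ whenever $|z|\ge1/2$. Hence $f_{\delta,l}$ is
holomorphic there, and
\[
 |f_{\delta,l}(z)|\le4\delta^{-2}|z|^l\min(|z|^{2m},|z|^{-2m}),\qquad l=-1,0,1 .
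\]
So $f_{\delta,l}(X)=-\frac1{2\pi\ii}\oint f_{\delta,l}(z)G(z)\,dz$, the contour being the
boundary of the strip. Moreover $\oint|f_{\delta,l}|\,|dz|\le C\delta^{-2}N^{-2/3}$, and the
part $|\Re z|>2$ is exponentially small, so that $\|G\|\le1/\eta$ suffices on it.

Let $\partial^n$ be any derivative of order $1\le n\le5$ in $\Re X_{ij}$ and $\Im X_{ij}$,
and let $\nu=\mathbf 1_{i\le L}+\mathbf 1_{j\le L}$. We claim that for every $r$
\begin{equation}\label{eq:der}
 \|\partial^nV_\delta\|_r\le C\delta^{-2}N^{\nu n/6}.
\end{equation}
Indeed, $\partial^nG_{ab}$ is a linear combination of boundedly many products
$G_{a*}G_{**}\cdots G_{*b}$, where each star is $i$ or $j$. If $\nu=0$, each product has two
off-diagonal factors, and if $\nu=n=1$ it has at least one. In the other cases
$\nu n\ge2$ and none is needed. So Lemma \ref{lem:res} and H\"older's inequality give
\eqref{eq:der} for the matrix entries. For the traces use
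$\partial\tr\psi_\delta(X)=2m\tr(f_{\delta,-1}(X)\,\partial X)$, which gives the bound
$C\delta^{-2}$.

By the chain rule, $\|\partial^n\Phi(V_\delta)\|_r\le C\delta^{-10}N^{5\nu/6}$. Expand
$\Phi(V_\delta)$ to fourth order at $X_{ij}=0$. The coefficients are independent of
$X_{ij}$, and the moments of the two competing entries agree up to $O(N^{-5/2})$. The
integral remainder is estimated by H\"older's inequality and
$\|X_{ij}\|_7^5=O(N^{-5/2})$. There are $O(N^{2-\nu})$ entries with a given $\nu$, so the
total change of $\E\Phi(V_\delta)$ in all the exchanges is at most
\[
 C\delta^{-10}\sum_{\nu=0}^2N^{2-\nu}\,N^{-5/2}\,N^{5\nu/6}=O(N^{-1/2}\log^{10}N).\qedhere
\]
\end{proof}

\end{document}
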